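# Lempel-Ziv: the one-bit catastrophe needs no gadgets

Claude

*Autonomous unpublished manuscript*

## Abstract

Lagarde and Perifel showed that one bit added in front of a word can destroy its compression by LZ'78. Their examples contain "gadgets", inserted by an algorithm that watches the parsing, and their main open problem was to remove them. We do so, and show that the catastrophe is the typical behaviour:

- Almost every optimally compressible word of length $n$ goes from $\Theta(\sqrt n)$ to $\Theta(n^{3/4})$ blocks when its first letter is repeated (Theorem 2.1). For almost every infinite word of this kind, the same holds for every single edit, apart from one trivial type (Theorem 2.2).
- At every compression speed up to $\Theta(n/\log^2n)$, a random word of their form, with no gadgets, suffers the largest possible loss up to a constant factor (Theorem 2.3). This gives a random infinite word $w$ such that, with high probability, $w$ has compression ratio $0$ whereas $0w$ and $1w$ have positive compression ratio (Theorem 2.4).

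## 1 Introduction

Take at random one of the files that LZ'78 compresses best, and by mistake type its first bit twice. Such an accident is known to be very costly on a file prepared for the purpose. We show that no preparation is needed: with probability tending to one, the loss is as large as it can be, up to a constant factor.

### Worst-case robustness

The algorithm LZ'78 [9] cuts a word into blocks, each of which extends an earlier block by one letter. Lutz and others asked whether one added bit can change the compression ratio of an infinite word (see [8]). Lagarde and Perifel [7] proved that it can. They also proved that if a word of length $n$ has $g$ blocks, then a letter added in front yields at most $3\sqrt{ng}$ blocks. This is tight up to a constant for $g$ between $\Theta(\sqrt n)$ and $\Theta(n/\log^2 n)$.

The sensitivity of compressors has since become a subject of its own. For LZ'78, Akagi, Funakoshi and Inenaga [2] obtained a loss of a factor $\Omega(n^{1/4})$ for the other edit operations. Fujie, Shibata, Nakashima and Inenaga [5] obtained a linear additive loss over large alphabets. The Burrows–Wheeler transform also has catastrophes [6], whereas LZ'77 is stable [2, 3]. These are all worst-case results.

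### Typical words

The optimally compressible words are the words $\mathrm{Pref}(x)$, obtained by writing the prefixes of a word $x$ one after the other. The examples of [7] are built from one or several such "chains". Whenever the parsing of the perturbed word threatens to become efficient again, a gadget is inserted to prevent it.

Section 7 of [7] names the removal of the gadgets as the main challenge. It also suggests, with the support of simulations, that the catastrophe could be typical among optimally compressible words. To our knowledge both questions have remained open. We settle them, for one chain as well as for the general construction.

The difficulty is the lack of randomness. The word $\mathrm{Pref}(x)$ has length $n$ but contains only about $\sqrt{2n}$ random bits, each read many times, and we need to control $n^{3/4}$ blocks. We first show that the parsing can be efficient only if it enters nearly all the prefixes at the same position. For this to survive the arrival of new random bits, the dictionary must contain many complete "cubes" of words. We then prove that it contains few.

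### Organization of the paper

Section 2 gives the notation and the results. Section 3 is the deterministic analysis of a chain. Section 4 treats one random chain and Section 5 treats many. Section 6 deals with infinite words.

## 2 Lempel-Ziv, chains and results

### 2.1 Basic notations

Words are binary, $\lambda$ is the empty word, and $\bar a$ is the complement of the letter $a$. We write $x[p,q)=x_p\cdots x_{q-1}$, with indices starting at $0$. A *border* of a word is a non-empty proper prefix that is also a suffix. Logarithms are in base $2$.

A *tree* is a set of words that is prefix-closed once $\lambda$ is added. A tree with $n$ leaves has at most $n$ words of each length, and fewer than $n$ *branching* nodes (nodes with two children).

We use three standard inequalities (see [4]).

- **Azuma–Hoeffding.** If each of $n$ indicators equals $1$ with probability at least $p$ given the previous ones, their sum is at most $(p-s)n$ with probability at most $e^{-2s^2n}$.
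- **Efron–Stein.** If $V$ and the $V_S$ are functions of independent variables $(X_S)$, and $V_S$ does not depend on $X_S$, then $\mathrm{Var}\,V\le\sum_S\mathbb E(V-V_S)^2$.
- **Blowing-up.** If two events in a product of $n$ finite probability spaces are at Hamming distance at least $\Delta$, the product of their probabilities is at most $e^{-\Delta^2/n}$. This is McDiarmid's inequality applied to the distance to one of the events.

### 2.2 LZ'78 and chains

LZ'78 parses a word from left to right. Each *block* is the shortest non-empty prefix of the remaining text that is not already a block; the last block of a finite word may be a repetition. The blocks of $w$ form a tree $\mathrm{Dic}(w)$. As in [7], the compression ratio is
$$\rho(w)=\frac{|\mathrm{Dic}(w)|\log|\mathrm{Dic}(w)|}{|w|}.$$
For an infinite word, $\rho_{\inf}$ and $\rho_{\sup}$ are the lower and upper limits of $\rho$ along its prefixes.

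For $|x|=l$, the *chain* $\mathrm{Pref}_{>d}(x)$ is the word $x[0,d+1)\,x[0,d+2)\cdots x[0,l)$. We call its factor $x[0,t)$ *row $t$*, and put $\mathrm{Pref}(x)=\mathrm{Pref}_{>0}(x)$. The same notation applies to infinite $x$. Among words of length $l(l+1)/2$, those with the fewest blocks are exactly the $2^l$ words $\mathrm{Pref}(x)$.

### 2.3 Results

Writing $\bar x_0$ in front of a row of $\mathrm{Pref}(x)$ merely adds one block. The other letter has a very different effect.

**Theorem 2.1.** *There is $c>0$ such that, for all but a fraction $O(l^{-1/5})$ of the words $x\in\{0,1\}^l$, the word $w=\mathrm{Pref}(x)$ satisfies*
$$|\mathrm{Dic}(x_0w)|\ge c\,|w|^{3/4}.$$

**Theorem 2.2.** *Almost every $x\in\{0,1\}^{\mathbb N}$ has the following property. Let $W$ be obtained from $\mathrm{Pref}(x)$ by inserting, deleting or complementing one letter. Then either $W$ is $\mathrm{Pref}(x)$ with $\bar x_0$ written in front of a row, or $|\mathrm{Dic}(W[0,n))|=\Theta(n^{3/4})$.*

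For the other compression speeds, let $K$ be a large absolute constant, let $l_0$ be an integer, and put
$$l_j=\max\bigl(l_0,\lceil K\log^2j\rceil\bigr)\qquad(j\ge1).$$
Let the words $x^j\in\{0,1\}^{l_j}$ be independent and uniform. Let $d_j$ be the length of the longest prefix that $x^j$ shares with an earlier word, with $d_1=0$. Define
$$w^J=\mathrm{Pref}_{>d_1}(x^1)\cdots\mathrm{Pref}_{>d_J}(x^J),\qquad w^\infty=\lim_{J\to\infty}w^J.$$
The blocks of these words are their rows. For $J\le2^{\sqrt{l_0/K}}$ all the $l_j$ equal $l_0$, and $w^J$ is the random construction of [7, Section 5] without gadgets or padding.

**Theorem 2.3.** *There is $c>0$ such that, for every $\delta>0$, there is $n_0$ with the following property. If $l_0\ge n_0$, then with probability at least $1-\delta$, for both letters $a$ and all $J\ge n_0$,*
$$|\mathrm{Dic}(w^J)|\le10\,\frac{|w^J|}{l_J}\qquad\text{and}\qquad|\mathrm{Dic}(aw^J)|\ge c\,\frac{|w^J|}{\sqrt{l_J}}.$$

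Theorems 2.1 and 2.3 match the upper bound $|\mathrm{Dic}(aw)|\le3\sqrt{|w|\,|\mathrm{Dic}(w)|}$ of [7], up to a constant.

**Theorem 2.4.** *There is $c>0$ such that, with probability tending to $1$ as $l_0\to\infty$,*
$$\rho_{\sup}(w^\infty)=0,\qquad\rho_{\inf}(0w^\infty)\ge c,\qquad\rho_{\inf}(1w^\infty)\ge c.$$

### 2.4 Parsing of a perturbed chain

Let $W$ be an infinite word in which an occurrence of a chain $\mathrm{Pref}_{>d}(x)$, with $|x|=l$, has been singled out. A finite word is continued arbitrarily. Following [7], we call the blocks of $W$ *red*; from now on, "block" means red block.

Row $t$ has a *cut* at position $p$, where $0\le p<t$, if a block starts there. The presence of a cut depends only on the text before it. A block is:

- *old* if it ends before the chain begins;
- an *offset-$p$ block* if it starts at position $p$ of a row and is contained in that row;
- a *junction block* if it contains the first letter of a row and the preceding letter.

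There are at most $l$ junction blocks. Hence the offset and junction blocks are prefixes of at most $2l$ words. The chain is *synchronised* if one of its rows is itself parsed as a block.

We fix a large integer $r$, then a small $\varepsilon>0$, and put $K=4\cdot10^5/\varepsilon$. These are absolute constants. The chain has a *rank* $j\ge1$, equal to $1$ when there is only one chain, and we use the parameters
$$m=\lceil12\log(jl)\rceil,\qquad M=400m^2,\qquad\kappa=\lceil\tfrac12\log(jl)\rceil,$$
$$\nu=l+\text{the number of leaves of the tree of old blocks}.$$
We always assume that $l$ is sufficiently large, that $M\le\varepsilon l/5$, and that at most $jl^2$ letters precede the chain. For large $l_0$, this holds for every chain of $aw^\infty$.

## 3 Captured chains

Throughout this section we assume two properties.

- **(P1)** We have $d<m$. For $p\le l-m$, every occurrence of $x[p,p+m)$ in $W$ that ends before or inside the chain starts at position $p$ of a row of the chain.
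- **(P2)** Each letter occurs at least $l/5$ times in $x[0,\lfloor l/2\rfloor)$.

We first note that synchronisation happens early or never.

**Lemma 3.1.** *In a synchronised chain, every row $t\ge2m$ is a block.*

*Proof.* If a row is a block, it has just entered the dictionary, so the next row is a block too. Let $h$ be the first row that is a block, and suppose $h>2m$.

For $m\le g\le h$, the block $x[0,g)$ starts at the beginning of some row $t_g$, by (P1). The $t_g$ increase and $t_h=h$, so $t_g\le g$. For $g<h$ the inequality is strict, by the choice of $h$. The block then runs into row $t_g+1$, and $t_{g+1}\ge t_g+2$. Hence $h>2(h-m)$, a contradiction. ∎

For $h<l$, let $\mathcal D_h$ be the tree of all blocks that start in row $h$ or earlier, old blocks included. Applying (P1) to the last $m$ letters of a block gives:

> $(\star)$ If $x[q,p)\in\mathcal D_h$ and $p-q\ge m$, this block starts at position $q$ of a row $t$ with $p-m<t\le h$.

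We follow four quantities:

- $C_h(p)$ is the number of rows $t\le h$ with a cut at $p$;
- $E_h(p)$ is the number of rows $t\le h$ whose first cut is at $p$;
- $R_h(p)$ is the largest $p'\in[p,l]$ such that $x[p,p')\in\mathcal D_h\cup\{\lambda\}$;
- $A_h(p)$ is the number of $q<p$ such that $R_h(q)\ge p$.

Part (c) below is a counting argument from [7, Proposition 4.7].

**Lemma 3.2.** *Let $p\le h<l$.*

*(a) $|R_h(p)-p-C_h(p)|\le m$.*

*(b) $A_h(p)-2m\le C_h(p)\le A_h(p)+E_h(p)$.*

*(c) $A_h(p)\le2\sqrt{h-p}+2m$.*

*(d) If $p\ge m$, then $E_h(p)\le h/(p-m+1)$.*

*(e) If $h\ge l/2$ and $p\ge h-l/10$, every row $t\in[p,h]$ has a cut before position $p$.*

*Proof.* (a) Applying $(\star)$ to the prefixes of $x[p,R_h(p))$ gives $R_h(p)-p\le C_h(p)+m$. For the converse, call a block starting at position $p$ *stray* if it is not a prefix of $x[p,l)$. If the last stray block of $\mathcal D_h$ starts in row $t$, then $x[p,t)\in\mathcal D_t$. By $(\star)$, in at least $t-p-m$ of the rows $p+1,\dots,t$ a non-stray block starts at $p$. So at most $m$ blocks are stray, and at most $R_h(p)-p$ are not.

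(b) A cut at $p$ is either the first of its row or follows an offset block $x[q,p)$. This gives the upper bound. Conversely, at least $A_h(p)-m$ blocks $x[q,p)$ have length at least $m$. By $(\star)$ they start in distinct rows $t>p-m$, and each one with $t>p$ is followed by a cut at $p$.

(c) Let $k=\lfloor(A_h(p)-m)/2\rfloor$, which we may assume positive, and let $p^*=p-k-m$. At least $k$ positions $q\le p^*$ satisfy $R_h(q)\ge p$. For these $q$ and for $p-k<p'\le p$, the block $x[q,p')$ covers position $p^*$ of a row $t\le h$, by $(\star)$. These rows are distinct, so $k^2\le h-p+k+m$. Thus $k\le1+\sqrt{h-p+m}$, and (c) follows.

(d), (e) Suppose that $p\ge m$ and that a row $t\in[p,h]$ has no cut before $p$. The block containing its first letter begins with $u\,x[0,p)$, where $u\ne\lambda$ is the part preceding the row. For $m\le p'\le p$, the word $u\,x[0,p')$ is a block. By (P1), a row $t'\le t$ begins inside that block, just after $u$. The row $t'$ determines both $u$ and $p'$.

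The rows counted by $E_h(p)$ give distinct words $u$, which proves (d). For a fixed $u$, the $p-m+1$ rows $t'$ are all preceded by the same letter. That letter therefore occurs at least $p-m$ times in $x[0,h)$. If $h\ge l/2$, (P2) gives $p-m\le h-l/5$, which proves (e). ∎

Call $q$ a *source* at time $h$ if $E_h(q)>m$. By (d), a source satisfies $q<m+l/m$. Since $A_h(q)\le q$, parts (a) and (b) give
$$R_h(q)\le2q+m+E_h(q)\le E_h(q)+\varepsilon l/2\qquad\text{for every source }q.\tag{1}$$
The next lemma says that positions out of reach of the sources are cut often.

**Lemma 3.3.** *Let $l/2\le h<l$ and $h-l/10\le p\le h-M$. If $R_h(q)<p$ for every source $q$, then $C_h(p)\ge\sqrt{h-p}/10$ and $x[p,p+m)\in\mathcal D_h$.*

*Proof.* Put $F=h-p$, so that $m\le\sqrt F/20$. By (e), in each row $t\in[p,h]$ the block covering position $p-1$ starts at one of the positions $q$ counted by $A_h(p)$. Such a $q$ is not a source, and $p-q\le C_h(q)+m$ by (a). Hence (b) and (c) give
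$$C_h(q)\le2\sqrt{F+C_h(q)+m}+3m\le2\sqrt F+\tfrac12\bigl(C_h(q)+m\bigr)+2+3m,$$
so $C_h(q)\le5\sqrt F$. Counting the rows gives $F\le5\sqrt F\,A_h(p)$. By (b),
$$C_h(p)\ge\sqrt F/5-2m\ge\sqrt F/10\ge2m.$$
Finally, (a) gives $R_h(p)\ge p+m$. ∎

The chain is *captured by $i$* if at least $(1-\varepsilon)l$ of its rows have their first cut at position $i$. Let $\Pi$ be the set of integers in $[l-\varepsilon l/2,\ l-\varepsilon l/4]$.

**Proposition 3.4.**

1. *If the chain is not captured, it contains $\Omega(l^{3/2})$ cuts, and $x[p,p+m)\in\mathcal D_{l-1}$ for all $p\in\Pi$.*
2. *If it is captured by $i$, then $i\le m$. Moreover, for $l/2\le h<l$, we have $x[p,p+m)\in\mathcal D_h$ whenever $p=i$ or $R_h(i)<p\le h-M$.*

*Proof.* In the first case take $h=l-1$. By (1), no source reaches $\Pi$. Lemma 3.3 therefore applies to every $p\in\Pi$, with $h-p\ge\varepsilon l/5$.

In the second case $E_h(i)\ge h-\varepsilon l$. Hence $i\le m$ by (d), and $R_h(i)\ge h-\varepsilon l-m$ by (a). By (1), every other source $q$ has $R_h(q)\le2\varepsilon l$. Lemma 3.3 thus applies whenever $R_h(i)<p\le h-M$. ∎

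## 4 "Weak catastrophe" for a random word

### 4.1 Overview of the proof

By Proposition 3.4, it suffices to rule out capture. This is the job of the gadgets in [7].

Each row brings one new random bit. In a captured chain, most windows of $r$ rows must therefore be entered at position $i$ whatever their $r$ new bits are. We call the last row of such a window *locked*.

- Lemma 4.1 shows that a locked row forces about $2^{r-1}$ words with a common prefix into the dictionary. There is one exception, when $i=0$.
- Lemma 4.2 shows that a tree with $O(l)$ leaves has room for few such cubes.
- Proposition 4.4 shows that a captured chain has many cubes in spite of the exception, unless it is synchronised.

### 4.2 Locked rows and cubes

Fix $i\le m$ and put $z=x[0,i)$. Let $z^*=\bar x_0\,x[0,i-1)$ if $i\ge1$, and $z^*=\lambda$ if $i=0$. Row $t$ is *late* if $l/2+1\le t<l$. A late row $t$ is *regular* (for $i$) if the following hold.

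- **(R1)** Rows $t$ and $t+1$ have their first cut at $i$, and the last cut $p_t$ of row $t$ satisfies $p_t\le t-r$. The last block starting in row $t$ is then $B_t=x[p_t,t)\,z$.
- **(R2)** Let $a_t$ be the second cut of row $t$, or $t$ if there is none. Then $B_t\ne x[q,q')$ whenever $q'<t$ and either $q=i$ or $q\ge a_t$.

Given $d$ and the text before the chain, the regularity of row $t$ depends only on $x[0,t)$.

Row $t$ is *locked* if rows $t-r+1,\dots,t$ are regular in each of the $2^r$ *variants* of the chain obtained by giving $x[t-r,t)$ an arbitrary value. This depends only on $x[0,t-r)$.

A locked row $t$ is a *cube row* if $i\ge1$ or $p_t\ne p_{t-1}$. Its *root* is $v=x[p_t,t-r)$, and its *cube* is the set of words $v\,\{0,1\}^{r-1}z^*$.

**Lemma 4.1.** *If row $t$ is locked, all its variants have the same cuts up to position $i$ of row $t+1$. If it is a cube row, all but at most $r$ words of its cube are blocks preceding $B_t$.*

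*Proof.* Put $h=t-r$. The variants agree up to position $i$ of row $h+1$, and in all of them rows $h+1,\dots,t+1$ have their first cut at $i$. For $h<s\le t$ we have $p_s\le h$. So every block starting in row $s$, other than $B_s$, lies in the part $x[0,h)$ of that row.

Consider the first place where one variant has a cut and another does not. In the first variant, a block $x[q,q')$ with $q'\le h$ ends there, in some row $s$. In the second, the same word is read from the same cut, so it is already in the dictionary. The two dictionaries differ only in the blocks $B_{s'}$ with $h<s'<s$. Hence $x[q,q')$ is such a block $B_{s'}$ of the second variant. In that variant $x[i,a_{s'})$ belongs to $\mathcal D_{s'}$, so the cut $q$ of row $s$ satisfies $q=i$ or $q>a_{s'}$. This contradicts (R2) for row $s'$.

The cuts therefore agree. In particular, all blocks preceding $B_t$ are common to all variants, except $B_{h+1},\dots,B_{t-1}$.

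For $y\in\{0,1\}^{r-1}$, take the variant with $x[h,t)=y\bar x_0$. There the parent of $B_t$ is $vyz^*$. It remains to see when this parent can be some $B_s$ with $h<s<t$.

If $i\ge1$, it never is, because $B_s$ ends with $z\ne z^*$. If $i=0$, then $s\ne t-1$ because $p_t\ne p_{t-1}$. For $s<t-1$, the equality $x[p_t,t-1)=x[p_s,s)$ says that each letter of $y$ repeats the letter $t-1-s$ places to its left. So each $s$ excludes at most one $y$. ∎

**Lemma 4.2.** *Given a tree with $n$ leaves, at most $r^22^{2-r}n$ cube rows have $2^{r-1}-r$ or more words of their cube in this tree.*

*Proof.* The root of such a row has at least $2^{r-1}-r$ descendants at distance $r-1$. It thus has at least $2^{r-2}$ branching descendants at distance less than $r$. Each branching node serves at most $r$ roots, so there are at most $r2^{2-r}n$ roots.

Suppose that two cube rows $t$ and $t'\ge t+r$ have the same root $v$. Write $B_t=vyz$ with $|y|=r$. In the variant of row $t'$ where $x[t'-r,t')=y$, the blocks $B_t$ and $B_{t'}$ would be equal, which is impossible. So each root belongs to at most $r$ cube rows. ∎

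We take $r$ large enough that $r^22^{2-r}\le10^{-4}$.

### 4.3 Properties of a random word

We need three more properties.

- **(P3)** There are at most $l/1000$ pairs $(q,p)$ with $p-q\ge\log\nu+20$ such that $x[q,p)$ is old or occurs twice in $x$.
- **(P4)** For each $i\le m$, there are at most $\varepsilon l$ late rows $t$ such that the suffix of length $\kappa$ of $x[0,t)\,x[0,i)$ occurs in $x[t-M,t-1)$.
- **(P5)** For each $i\le m$, if at most $5\varepsilon l$ late rows are not regular, then at most $l/10^4$ late rows are not locked.

The following observation will be used several times.

> $(\star\star)$ Let $x$ be uniform. Let $u,v$ be words of length $k$ whose letters are constants or specified bits of $x$. If $u$ consists of $k$ different bits, and no position carries the same bit in $u$ and $v$, then $\Pr(u=v)\le2^{-k/2}$.

Indeed, the equalities group the bits into classes, each containing a constant or at least two bits. A class with $s$ bits is satisfied with probability at most $2^{-s/2}$.

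**Lemma 4.3.** *Fix the text before the chain and let $x$ be uniform. Let $d$ be either a fixed integer less than $m$, or the length of the longest prefix that $x$ shares with one of $j-1$ fixed words. Then (P1)–(P5) hold with probability $1-O((jl)^{-1/5})$.*

*Proof.* **(P1), (P2).** We have $\Pr(d\ge m)\le j2^{-m}$. Apply $(\star\star)$ to each value $d<m$, each $p$, and each of the at most $2jl^2$ forbidden starting points. This adds at most $2jl^3m2^{-m/2}$ to the failure probability. Property (P2) fails with probability $e^{-\Omega(l)}$.

**(P3).** Let $Z_q$ count the lengths $k\in[\log\nu+20,m]$ such that $x[q,q+k)$ is old or has an occurrence in $x$ starting before $q$. Given $x[0,q)$, a length $k$ qualifies with probability at most $\nu2^{-k}$. So $Z_q\ge s$ has conditional probability at most $2^{-19-s}$ for $s\ge1$, and
$$\mathbb E\bigl(2^{Z_q/2}\mid x[0,q)\bigr)\le1+2^{-17}.$$
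As $Z_q$ depends only on $x[0,q+m)$, these bounds multiply along each residue class modulo $m$. By Markov's inequality, $\sum_qZ_q\le l/2000$ except with probability $m\,e^{-l/(10^4m)}\le me^{-m}$.

Under (P1), no factor of length $m$ is old or repeated. At least half of the occurrences of a repeated factor are not its first. So the number of pairs in (P3) is at most $2\sum_qZ_q$.

**(P4).** By $(\star\star)$, a given pair $(i,t)$ qualifies with probability at most $M2^{-\kappa/2}$. Markov's inequality and a union bound over $i$ give a failure probability $O(m^3(jl)^{-1/4})$.

**(P5).** Condition on a value of $x[0,m)$ for which $d<m$; this determines $d$. Fix $i$ and a residue class modulo $r$ of late rows, leaving out the first $r$ late rows. Let $\xi_t$ indicate that row $t$ is not locked. Let $\zeta_t$ indicate that one of the rows $t-r+1,\dots,t$ is not regular. Given $x[0,t-r)$, the value $\xi_t$ is known and $\Pr(\zeta_t=1)\ge2^{-r}\xi_t$. Hence
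$$\mathbb E\bigl(\exp(2^{-r-1}\xi_t-\zeta_t)\mid x[0,t-r)\bigr)\le1.$$
Except with probability $e^{-\varepsilon l}$, we thus have $\sum\xi_t\le2^{r+1}(\sum\zeta_t+\varepsilon l)$ over the class. Take a union bound over $i$ and the classes. Under the hypothesis of (P5), at most $r+6r2^{r+1}\varepsilon l$ late rows are then not locked. This is at most $l/10^4$ for small $\varepsilon$. ∎

### 4.4 The weak catastrophe

**Proposition 4.4.** *Suppose that the chain satisfies (P1)–(P5), is captured by $i$, and is not synchronised. Let $\beta\ge\log\nu+20$ be an integer. Suppose that, among the blocks starting in the chain, at most $l/1000$ have length at most $\beta-50$, and at most $\varepsilon l$ have length less than $\kappa$. Then there are at least $l/1000$ cube rows.*

*Proof.* **Most late rows are locked.** Blocks are distinct, so fewer than $2^r$ of them have the form $uz$ with $|u|<r$. Hence (R1) fails for at most $2\varepsilon l+2^r$ late rows.

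Suppose that row $t$ satisfies (R1), but $B_t=x[q,q')$ violates (R2). Comparing lengths gives $q<p_t$, so $|B_t|<m$ by (P1). Since $B_t\notin\mathcal D_{t-1}$, we get $x[q,q+m)\notin\mathcal D_{t-1}$. Proposition 3.4 excludes $q=i$. So $q\ge a_t>R_{t-1}(i)$, and the same proposition gives $q\ge t-M$. Thus either $|B_t|<\kappa$ or $t$ is counted in (P4).

In all, at most $5\varepsilon l$ late rows are not regular. By (P5), at most $l/10^4$ are not locked. This concludes the proof if $i\ge1$.

**The case $i=0$.** We show that the cuts $p_t$ take many values. The idea is that a position $p$ used by many rows must be reached by many blocks, whose parents force many cuts at $p-1$.

Call a block *special* if it is a junction block, or if it starts in the chain and has length at most $\beta-50$. Call a pair $(q,p)$ with $p-q>\beta$ *foreign* if $x[q,p)$ belongs to $\mathcal D_{l-1}$ but is not an offset-$q$ block. Such a word is old, or repeated in $x$, or a junction block. There are at most $\varepsilon l$ junction blocks. So there are at most $l/1000+\varepsilon l$ special blocks and, by (P3), at most $l/1000+\varepsilon l$ foreign pairs.

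Let $F^+(p)$ and $F^-(p)$ count the foreign pairs $(p,\cdot)$ and $(\cdot,p)$. Let $G^+(p)$ and $G^-(p)$ count the special blocks that start at, and that are followed by, a cut at position $p$.

Fix $p\ge1$, and let $n_p$ be the number of regular rows with $p_t=p$. Suppose $n_p>0$, let $b$ be the last of these rows, and put $k=\max(0,b-p-\beta)$. Their blocks $B_t$ have distinct lengths, so
$$n_p\le k+50+G^+(p).\tag{2}$$

Let $T$ be the set of rows in $(p+\beta,b]$ with a cut at $p$. The $k$ words $x[p,t)$ with $p+\beta<t\le b$ are blocks, and those that are not foreign lie in distinct rows of $T$. So $|T|\ge k-F^+(p)$.

In each row of $T$, consider the block just before the cut at $p$. Apart from at most $G^-(p)+51$ of them, these are offset blocks $x[q,p)$ of length greater than $\beta+1$. Apart from at most $F^-(p-1)$ more, their parents $x[q,p-1)$ are offset-$q$ blocks, lying in distinct rows $t\le b$. Each such parent is followed by a cut at $p-1$, unless its row is row $p-1$. Hence
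$$k-F^+(p)\le|T|\le G^-(p)+F^-(p-1)+52+C_b(p-1).\tag{3}$$

We now bound the cuts at $p-1$. At most one is in a row of $T$, since it creates the one-letter block $x_{p-1}$. At most $F^+(p)$ are in the other rows of $(p+\beta,b]$. A cut at $p-1$ in a row $t\le p+\beta$ starts a junction block or an offset block of length at most $\beta+1$. Therefore
$$C_b(p-1)\le1+F^+(p)+G^+(p-1)+51.\tag{4}$$

Together, (2)–(4) give
$$n_p\le154+2F^+(p)+F^-(p-1)+G^+(p)+G^-(p)+G^+(p-1).$$
Summed over $p$, the terms other than $154$ contribute at most $6(l/1000+\varepsilon l)\le l/100$.

There are at least $0.49\,l$ regular rows, and none has $p_t=0$ because the chain is not synchronised. So $p_t$ takes at least $0.48\,l/154\ge l/400$ values. For each value, the first regular row that takes it is a cube row if it is locked. This leaves at least $l/400-l/10^4\ge l/1000$ cube rows. ∎

**Corollary 4.5.** *Suppose that $j=1$, that at most $l$ letters precede the chain, and that (P1)–(P5) hold. Then the chain is synchronised or contains $\Omega(l^{3/2})$ cuts.*

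*Proof.* Otherwise it is captured, by Proposition 3.4. We have $\nu\le2l$; take $\beta=\lceil\log l\rceil+22$. At most $2^{-26}l$ words have length at most $\beta-50$, and at most $2\sqrt l$ have length less than $\kappa$. So Proposition 4.4 gives $l/1000$ cube rows. But $\mathcal D_{l-1}$ has at most $3l$ leaves, so Lemmas 4.1 and 4.2 allow only $3l/10^4$. ∎

**Lemma 4.6.** *Suppose that $d=0$, that the chain starts at a cut, and that the letter $x_0$ is an old block and the only one beginning with $x_0$. Then the chain is not synchronised.*

*Proof.* If row $h$ is a block, rows $1,\dots,h$ are partitioned into blocks, among which are $x[0,2),\dots,x[0,h)$. Counting zeros and ones shows that there is exactly one other block, equal to $x_0$. But $x_0$ is old. ∎

*Proof of Theorem 2.1.* Apply Lemma 4.3 to both $0\,\mathrm{Pref}(x)$ and $1\,\mathrm{Pref}(x)$. With probability $1-O(l^{-1/5})$, properties (P1)–(P5) then hold in $x_0\mathrm{Pref}(x)$. By Lemma 4.6 and Corollary 4.5, this word has $\Omega(l^{3/2})=\Omega(|w|^{3/4})$ blocks. ∎

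## 5 General case

This section proves Theorem 2.3. Two new difficulties appear. First, different chains may be captured by different positions, and Lemma 4.2 does not prevent them from using the same part of the dictionary. We show instead that random words leave holes in almost all cubes (Section 5.3). Second, each new chain gives the parsing a chance to synchronise. We show that the uncaptured chains leave enough irregularity in the dictionary to prevent this with constant probability (Section 5.4).

We fix the letter $a$ and put $W=aw^\infty$. Chain $j$ has its own parameters $l_j,m_j,\kappa_j,\nu_j$. The notation $o(\cdot)$ refers to $l_0\to\infty$ and is uniform in the ranks.

### 5.1 Typical chains

Call a word $v$ *nice* if neither $v1$ nor $v01$ has a border. A chain is *typical* if it satisfies (P1)–(P5) and the following two properties.

- **(P6)** For each $i\le m$, there are at most $\varepsilon l$ late rows $t$ such that some old block of length at least $\log\nu+6\log m$ has the form $x[p,t-r)\,y\,z^*$ with $|y|=r-1$.
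- **(P7)** For each $k\in[\log\nu+20,\ m-2]$, there are at least $\varepsilon l/1000$ positions $p\in\Pi$ such that $x[p,p+k)$ is nice, is followed by $00$, is not old, and has no occurrence in $x$ starting before $p$.

**Lemma 5.1.** *Given the previous chains, chain $j$ is typical with probability $1-O(m_j^{-4})$. With probability $1-o(1)$, for every $J$, at most $J/m_J$ of the first $J$ chains are not typical.*

*Proof.* Lemma 4.3 deals with (P1)–(P5). For (P6), only $p>t-r-m$ matters, by (P1). A word of the stated form and of length $k$ then involves at least $k-r$ different bits of $x$. There are at most $\nu$ old blocks of each length, so a given pair $(i,t)$ qualifies with probability at most $2^{r+1}m^{-6}$. By Markov's inequality, (P6) adds $O(m^{-5})$ to the failure probability.

For (P7), let $v$ be a long uniform word conditioned to start with $00$. A shortest border covers at most half of a word, and here it has length at least $3$. So $v1$ has a border with probability at most $\sum_{b\ge3}2^{-b}=1/4$, and $v01$ has one with probability at most $1/4+\sum_{b\ge4}2^{-b}=3/8$. Given $x[0,p)$, the position $p$ therefore qualifies with probability at least
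$$\tfrac14\cdot\tfrac38\cdot\tfrac14-2^{-20}\ge\tfrac1{50}.$$
Each residue class modulo $m$ has $\Omega(m)$ elements in $\Pi$. Azuma–Hoeffding on each class shows that (P7) fails with probability $e^{-\Omega(m)}$.

For $J=2^k$, the expected number of non-typical chains among the first $J$ is $O(Jm_J^{-4})$. This number exceeds $J/(2m_J)$ with probability $O((k+\log l_0)^{-3})$. Summing over $k$ proves the last claim. ∎

A chain is *live* if it is typical and not synchronised. When we consider the first $J$ chains, which we call *time $J$*, we write $l=l_J$ and $m=m_J$. For $J/m<j\le J$ we have $l_j\ge l/2$ and $m_j\ge m/2$.

Time $J$ is *good* if at least $J/\sqrt m$ of the first $J$ chains are live and at most $J/m$ are not typical. Let $U$ be the set of ranks in $(J/m,J]$ of live chains. At a good time, $U$ contains at least half of the live chains, so $|U|\ge J/(2\sqrt m)$. Put
$$N=|U|\,l,\qquad\beta=\lceil\log N\rceil+22,\qquad\mathcal L=\{k\in\mathbb N:\ \beta-50<k\le\beta+6\log m\}.\tag{5}$$
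Note that $|\mathcal L|=O(\log m)$ and $\max\mathcal L\le m$.

By Lemma 3.1, the offset and junction blocks of a typical synchronised chain are prefixes of at most $4m$ words. At a good time, the offset and junction blocks of all chains outside $U$ are therefore prefixes of at most
$$4Jl/m+4Jm\le16N/\sqrt m\tag{6}$$
words. So the tree of blocks completed by the end of chain $J$ has at most $3N$ leaves. In particular $\beta\ge\log\nu_j+20$ for all $j\le J$.

A good time is *fertile* if at least $\varepsilon|U|$ chains of $U$ are not captured. This depends only on $x^1,\dots,x^J$.

### 5.2 Proof of the main theorem

The theorem follows from two propositions, proved in the next two subsections.

**Proposition 5.2.** *With probability $1-o(1)$, every good time is fertile.*

**Proposition 5.3.** *There is a constant $c_1>0$ such that, given any $x^1,\dots,x^J$ for which time $J$ is fertile, chain $J+1$ is live with probability at least $c_1$.*

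*Proof of Theorem 2.3.* Let $j_0$ be the rank of the first word $x^j$ that starts with $a$. Before chain $j_0$, the blocks are $a$ and the rows. So chain $j_0$ is not synchronised, by Lemma 4.6.

Let $Y_j=0$ if time $j-1$ is fertile and chain $j$ is not live, and $Y_j=1$ otherwise. Given the past, $Y_j=1$ with probability at least $c_1$. By Azuma–Hoeffding there is $J_0=J_0(\delta)$ such that, with probability at least $1-\delta/4$,
$$j_0\le c_1J_0/4\qquad\text{and}\qquad\sum_{j\le J}Y_j\ge c_1J/2\quad\text{for all }J\ge J_0.$$
Take $l_0$ so large that $\sqrt{m_1}>\max(J_0,4/c_1)$, and that the events of Lemma 5.1 and Proposition 5.2 hold together with probability at least $1-\delta/4$. Assume all these events.

We show by induction that every time $J\ge j_0$ is good, and hence fertile. The first $J_0$ chains are typical, since $J_0/m_{J_0}<1$. So chain $j_0$ is live, which suffices for $J\le J_0$. For $J>J_0$, all times in $[j_0,J)$ are fertile. The number of live chains is thus at least
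$$\sum_{j\le J}Y_j-j_0\ge c_1J/4\ge J/\sqrt m.$$

For $J>J_0$, at least $\varepsilon c_1J/8$ typical chains with $l_j\ge l/2$ are therefore not captured. By Proposition 3.4, $|\mathrm{Dic}(aw^J)|=\Omega(Jl^{3/2})$, with a constant independent of $\delta$. Counting the letters of the typical chains of rank above $J/m$, we also have
$$Jl^2/10\le|w^J|\le Jl^2,\qquad|\mathrm{Dic}(w^J)|\le Jl.\tag{7}$$
A union bound over the two letters $a$ ends the proof. ∎

### 5.3 Cubes have holes

We first prove a statement about the random words $x^j$ that does not involve the parsing. Fix $J$, an arbitrary set $U$ of at least $J/(2\sqrt m)$ ranks in $(J/m,J]$, and integers $0\le i_j\le m$ for $j\in U$. Define $N$ and $\mathcal L$ by (5). Define $z_j$ and $z_j^*$ from $x^j$ and $i_j$ as in Section 4.2.

A *site* is a pair $(j,t)$ with $j\in U$ and $1\le t\le l_j$. There are at most $N$ sites. The two *traces* of a site are $x^j[0,t)$ and $x^j[0,t)\,z_j$, and their *tails* are $\lambda$ and $z_j$. For $i_j+r\le k\le i_j+t$, the *$k$-word* and the *$k$-cube* of the site are
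$$x^j[t+i_j-k,\,t)\,z_j\qquad\text{and}\qquad x^j[t+i_j-k,\,t-r)\,\{0,1\}^{r-1}z_j^*.$$

Let $\mathcal B(\alpha,\eta)$ be the event that one can choose a set $\mathcal E$ of at most $\eta N$ words, at least $\alpha N$ sites, and a length $k\in\mathcal L$ for each chosen site, in such a way that:

- the chosen $k$-words are distinct;
- in each chosen $k$-cube, all but at most $r$ words belong to $\mathcal E$ or are suffixes of traces.

Put $\gamma=10^{-4}$. We condition on the words $x^j[0,m)$ for $j\in U$, which fixes the $z_j$ and $z_j^*$. Let $\sigma=\lceil l^{2/3}\rceil$, and cut each $x^j[m,l_j)$ into *segments* of length between $\sigma$ and $2\sigma$. There are at most $N/\sigma$ segments, and they are independent.

**Lemma 5.4.** *Under this conditioning, $\Pr(\mathcal B(\gamma/2,5\varepsilon))\le1/2$.*

*Proof.* **Step 1: plain sites.** Let $\tau=\lceil0.9\log l\rceil$. A site $(j,t)$ is *plain* if $x^j[t-m,t)$ lies in one segment, and $x^j[t-\tau,t)$ differs in more than $r$ places from every other window of length $\tau$ in that segment. Since $m\le\sqrt l$, the expected number of other sites is
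$$O\bigl(Nm/\sigma+N\sigma\tau^r2^{-\tau}\bigr)=O(Nl^{-1/6}).$$
With probability $1-o(1)$ there are at most $Nl^{-1/10}$ of them. Discard them, and add to $\mathcal E$ the suffixes of their traces of length $k-1$, for $k\in\mathcal L$. We are left with $|\mathcal E|\le6\varepsilon N$ and at least $\gamma N/3$ chosen sites, and only plain sites are now involved.

**Step 2: intensities.** Let $\mathcal Z$ be the multiset of the $2|U|$ tails, two for each $j\in U$. For a word $\omega$ put
$$I(\omega)=l\sum_{z\in\mathcal Z,\ z\text{ suffix of }\omega}2^{|z|-|\omega|}.$$
We claim that, for every $\theta>0$,
$$\sum_\omega\min(I(\omega),\theta)^2\le8\theta N,\qquad\text{and hence}\qquad|\{\omega:I(\omega)>\theta\}|\le8N/\theta.\tag{8}$$
Indeed, for a letter $b$, the value $I(b\omega)$ is $I(\omega)/2$ plus $l$ times the multiplicity of $b\omega$ in $\mathcal Z$. The function $\psi(s)=2\int_0^s\min(u,\theta)\,du$ is $2\theta$-Lipschitz. Therefore
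$$\sum_\omega\psi(I(\omega))\le2\sum_\omega\psi(I(\omega)/2)+4\theta N,$$
where both sums converge. Since $\psi(s)-2\psi(s/2)\ge\frac12\min(s,\theta)^2$, the claim follows.

Fix $\theta=160/\gamma$. A length $k\in\mathcal L$ is *admissible* for $j$ if $I(z_j)2^{i_j-k}\le\theta$. As $I(z_j)\ge l$, this implies $k-i_j\ge\tau$. If $k$ is not admissible, the $k$-word has intensity greater than $\theta$. The chosen words are distinct, so by (8) at most $\gamma N/20$ chosen sites have a non-admissible length. Discard them.

**Step 3: the set $\mathcal E$.** Let $\omega$ have length $k-1$. Let $Z(\omega)$ count the plain sites for which $k$ is admissible and whose $k$-cube contains $\omega$. A site of chain $j$ can count only if $z_j$ is a suffix of $\omega0$ or $\omega1$, and it then counts with probability at most $2^{r+i_j-k}$.

For each letter $b$, sum $l2^{i_j-k}$ over the ranks $j$ such that $k$ is admissible and $z_j$ is a suffix of $\omega b$. The sum is at most $I(\omega b)$. It is also at most $\theta$, by admissibility for the longest of these $z_j$. Thus
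$$\mathbb EZ(\omega)\le2^r\sum_{b\in\{0,1\}}\min(I(\omega b),\theta).\tag{9}$$

Two plain sites of one segment cannot both count in $Z(\omega)$, since their last $\tau$ letters would differ in at most $r$ places. By independence of the segments and (8),
$$\mathbb E\sum_\omega Z(\omega)(Z(\omega)-1)\le\sum_\omega(\mathbb EZ(\omega))^2\le4^{r+2}\theta N.$$
With probability at least $9/10$, the sum on the left is at most ten times this bound. Since $Z\le1+\sqrt{Z(Z-1)}$, Cauchy–Schwarz then gives, for every $\mathcal E$ of size at most $6\varepsilon N$,
$$\sum_{\omega\in\mathcal E}Z(\omega)\le6\varepsilon N+N\sqrt{60\cdot4^{r+2}\theta\varepsilon}\le\gamma N/20,$$
provided $\varepsilon$ is small in terms of $r$. Discard the chosen sites whose cube meets $\mathcal E$. At least $\gamma N/5$ remain.

Call a word *covered* if it is a suffix of a trace of a plain site. For each $j$ having an admissible length, let $k_j$ be the least one. A plain site $(j,t)$ is *full* if all but at most $r$ words of its $k_j$-cube are covered. Suffixes of covered words are covered, so every remaining chosen site is full. By Markov's inequality, it now suffices to show that the expected number of full sites is at most $\gamma N/100$.

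**Step 4: full sites are rare.** Put $\theta'=14400\,\theta/\gamma$. Call $\omega$ *heavy* if $I(\omega)>\theta'$ or $\omega$ is a suffix of a tail. By (8), there are at most $8N/\theta'+(m+1)|U|\le9N/\theta'$ heavy words. By (9), the expected number of plain sites whose $k_j$-cube has at least $2^{r-2}$ heavy words is at most
$$2^{2-r}\cdot2^{r+1}\theta\cdot9N/\theta'=\gamma N/200.$$

Now fix a site, condition on its segment, and suppose that it is plain and that its $k_j$-cube contains a set $Q$ of $2^{r-2}$ non-heavy words. For each segment $S$, let $Q_S$ be the set of words of $Q$ covered by sites of $S$.

If $\omega\in Q$ is a suffix of a trace with tail $z$, then $z$ is a suffix of $\omega$ and $l2^{|z|-|\omega|}\le\theta'$. Hence $|\omega|-|z|\ge\tau$. Two words of $Q$ differ in at most $r$ places. By plainness, a segment therefore covers at most one word of $Q$ with each of its two tails, and $|Q_S|\le2$.

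For $\omega\in Q$ and each other segment $S$, let $p_S=\Pr(\omega\in Q_S)$. Then $\sum_Sp_S\le I(\omega)\le\theta'$ and $p_S\le2\sigma\theta'/l\le1/2$. So no other segment covers $\omega$ with probability $\prod_S(1-p_S)\ge4^{-\theta'}$.

Let $V$ be the number of words of $Q$ covered by no other segment. By Efron–Stein,
$$\mathbb EV\ge4^{-\theta'}2^{r-2},\qquad\mathrm{Var}\,V\le\sum_S\mathbb E|Q_S|^2\le2\theta'\,2^{r-2}.$$
A full site has $V\le r+2$. The constant $\theta'$ does not depend on $r$. So, for $r$ large enough, Chebyshev's inequality bounds the probability of this by $\gamma/200$. Summing over the sites ends the proof. ∎

The parsing chooses $U$ and the $i_j$ after seeing the words, so we need a much smaller probability. We get it by the blowing-up method of Ahlswede, Gács and Körner [1].

**Lemma 5.5.** $\Pr(\mathcal B(\gamma,4\varepsilon))\le\exp(-|U|\,l^{1/10})$.

*Proof.* Keep the conditioning. Start from an outcome in $\mathcal B(\gamma,4\varepsilon)$ and change at most $\Delta=Nl^{-1/10}/\sigma$ segments. This affects the last $m$ letters of the traces of at most $3Nl^{-1/10}$ sites. Discard these sites, and add to $\mathcal E$ the suffixes of their former traces of length $k-1$, for $k\in\mathcal L$. This adds $o(N)$ words, so the new outcome lies in $\mathcal B(\gamma/2,5\varepsilon)$. By Lemma 5.4 and the blowing-up inequality,
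$$\Pr(\mathcal B(\gamma,4\varepsilon))\le2e^{-\Delta^2\sigma/N}\le2\exp(-|U|\,l^{2/15}/2).$$
This is at most the stated bound. ∎

*Proof of Proposition 5.2.* For $|U|=u\ge J/(2\sqrt m)$, there are at most $\binom Ju(m+1)^u\le l^u$ choices of $U$ and $(i_j)$. By Lemma 5.5, the probability that $\mathcal B(\gamma,4\varepsilon)$ holds for some $J$ and some choice is at most
$$\sum_J2\exp\Bigl(-\frac{J\,l_J^{1/10}}{4\sqrt{m_J}}\Bigr)=o(1).$$
We show that such an event holds whenever a time $J$ is good but not fertile. Let $U$ be as in Section 5.1. Let $i_j$ be the position that captures chain $j$, or $0$ if there is none.

We first find many cube rows. At most $2^{-26}N$ words have length at most $\beta-50$. At most $2\sqrt{Jl}=o(N)$ words have length less than $\kappa_J$. As blocks are distinct and $l_j\ge l/2$, at least half of the chains of $U$ satisfy all the hypotheses of Proposition 4.4. Each of them has at least $l_j/1000$ cube rows.

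Consider a cube row of such a chain whose cube contains no old block. The blocks provided by Lemma 4.1 are then offset or junction blocks of that chain, and these lie in a tree with at most $2l_j$ leaves. By Lemma 4.2 there are at most $2l_j/10^4$ such rows. Remove them, together with the rows counted in (P6).

At least $N/8000$ cube rows remain in all, and they satisfy $|B_t|\le\beta+6\log m$. After removing those with $|B_t|\le\beta-50$, at least $\gamma N$ remain. Choose the corresponding sites, with $k=|B_t|\in\mathcal L$. Their $k$-words are distinct blocks. By Lemma 4.1, all but at most $r$ words of each of their $k$-cubes are blocks.

It remains to collect in $\mathcal E$ the blocks of length $k-1$, for $k\in\mathcal L$, that are not suffixes of traces. Offset blocks of the chains of $U$ are suffixes of traces, so three kinds of blocks are left.

- The chains outside $U$ contribute $o(N)$ blocks, by (6).
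- The uncaptured chains of $U$ contribute at most $\varepsilon N$ junction blocks.
- In a captured chain, a junction block between two rows with first cut at $i_j$ is a suffix of a trace. This leaves at most $2\varepsilon l+1$ junction blocks per chain.

Thus $|\mathcal E|\le4\varepsilon N$, and $\mathcal B(\gamma,4\varepsilon)$ holds. ∎

### 5.4 Staying out of synchronisation

*Proof of Proposition 5.3.* Let $\mathcal O$ be the tree of old blocks of chain $J+1$. It has at most $3N$ leaves. Put $T=\lceil14000/\varepsilon^2\rceil$.

Let $\beta\le k<\beta+T$. By (P7) and Proposition 3.4, each uncaptured chain of $U$ provides at least $\varepsilon l/2000$ nice words $v$ of length $k$ such that $v00$ is old for all later chains. Each of these words is not old for its own chain, so they are all distinct. Over the $T$ lengths, we obtain at least $T\varepsilon^2N/2000\ge7N$ words.

Remove those for which $v$ or $v0$ is a branching node of $\mathcal O$; there are at most $6N$. Remove also the prefixes of $x^1,\dots,x^J$; there are at most $TJ=o(N)$. For some $k$, at least $N/(2T)$ words of length $k$ remain. Each is nice and satisfies
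$$v0\in\mathcal O,\qquad v1\notin\mathcal O,\qquad v01\notin\mathcal O.$$

Write $x=x^{J+1}$ and $m'=m_{J+1}$. If $x$ begins with such a $v$, then $d_{J+1}<k$, and $v$ determines whether row $k+1$ starts with a cut. If it does not, put $u=v1$. If it does, put $u=v01$; when $x$ begins with this $u$, row $k+1$ equals the old block $v0$, so row $k+2$ does not start with a cut.

In both cases $u$ has no border and is not old, and if $x$ begins with $u$ then row $|u|$ does not start with a cut. The probability that $x$ begins with one of these words $u$ is at least
$$\frac N{2T}\,2^{-k-2}\ge\frac{2^{-T-26}}T.$$

We exclude two events of probability $o(1)$. The first is that the chain is not typical. The second is that $d_{J+1}<k$ and $x[0,k)$ has a *misplaced* occurrence. By this we mean an occurrence that starts in the $2m'$ letters before the chain, or at a non-zero position of a row $t\le2m'$. By $(\star\star)$ this has probability $O(m^32^{-k/2})$, which is $o(1)$ because $2^k\ge N\ge Jl/(2\sqrt m)$.

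Outside these events, suppose that $x$ begins with one of the words $u$ and that the chain is synchronised. By Lemma 3.1, row $2m'$ is a block. The blocks $x[0,g)$ with $|u|\le g\le2m'$ are not old, and no occurrence is misplaced. So they start at the beginnings of increasing rows $t_g$, with $t_{2m'}=2m'$. Hence $t_{|u|}\le|u|$, and equality is excluded by the choice of $u$.

The block $u$ therefore runs past the end of its row, and ends with a shorter prefix of $x$. This is a border of $u$, a contradiction. So the chain is live with probability at least $c_1=2^{-T-27}/T$. ∎

## 6 Infinite words

Both statements on infinite words follow from the finite estimates.

*Proof of Theorem 2.2.* Fix a finite word $u$ and an integer $d$, and consider $W=u\,\mathrm{Pref}_{>d}(x)$. By Lemma 4.3 and Borel–Cantelli, almost surely the chain of $x[0,l)$ satisfies (P1)–(P5) for all large powers of two $l$. There are countably many pairs $(u,d)$, so this holds almost surely for all of them at once. Every edited word has this form.

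Suppose first that no row $h>d$ is a block. By Corollary 4.5, the first $O(l^2)$ letters of $W$ contain $\Omega(l^{3/2})$ cuts, for all large powers of two $l$. This is the lower bound. For the upper bound, $x[0,l)$ has at most $l$ factors of each length. Its chain thus contains at most $l^{3/2}$ offset blocks of length at most $\sqrt l$, at most $l^{3/2}$ longer ones, and at most $l$ junction blocks.

Suppose now that some row $h>d$ is a block. The blocks up to that row include $x[0,1),\dots,x[0,h)$, in this order. Together these have as many zeros, and as many ones, as the first $h$ unedited rows. Deleting or complementing a letter lowers one of the two counts, so the edit is an insertion. There is then exactly one other block. It is a single letter different from $x_0$, so $W$ is $\mathrm{Pref}(x)$ with $\bar x_0$ written in front of a row. ∎

*Proof of Theorem 2.4.* Assume the events used in the proof of Theorem 2.3, and let $|w^J|<n\le|w^{J+1}|$. As $J\to\infty$ we have $l_J\sim K\log^2J$, so $n=\Theta(J\log^4J)$ by (7).

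The prefix of length $n$ of $w^\infty$ has $O(J\log^2J)$ blocks, so its compression ratio is $O(1/\log J)$. The prefix of length $n$ of $aw^\infty$ has $\Omega(J\log^3J)$ blocks, so its compression ratio is $\Omega(1)$. The implied constants do not depend on $l_0$ or $\delta$. ∎

## 7 Future work

Our constants are very small, because we only show that no position receives nearly all the first cuts of a chain. We expect that no position receives a positive proportion of them. A heuristic count then gives $C_l(p)\approx\sqrt{2(l-p)}$, which leads us to conjecture that the typical number of blocks in Theorem 2.1 is $(2^{9/4}/3+o(1))\,|w|^{3/4}$.

Lagarde and Perifel also conjectured that the weak catastrophe holds for every de Bruijn sequence beginning with $0$. Our proof uses the randomness of $x$ in an essential way through (P5), and that conjecture remains open.

## References

[1] R. Ahlswede, P. Gács and J. Körner. Bounds on conditional probabilities with applications in multi-user communication. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 34, 1976.

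[2] T. Akagi, M. Funakoshi and S. Inenaga. Sensitivity of string compressors and repetitiveness measures. *Information and Computation* 291, 2023.

[3] G. Bathie, P. Huber, G. Lagarde and A. Zemmari. The $k$-bit sensitivity of LZ77. arXiv:2602.19649, 2026.

[4] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[5] Y. Fujie, H. Shibata, Y. Nakashima and S. Inenaga. Tight additive sensitivity on LZ-style compressors and string attractors. arXiv:2506.22778, 2025.

[6] S. Giuliani, S. Inenaga, Zs. Lipták, G. Romana, M. Sciortino and C. Urbina. Bit catastrophes for the Burrows-Wheeler transform. *Theory of Computing Systems*, 2025.

[7] G. Lagarde and S. Perifel. Lempel-Ziv: a "one-bit catastrophe" but not a tragedy. *Proceedings of SODA*, 2018. arXiv:1707.04312.

[8] J. I. Lathrop and M. Strauss. A universal upper bound on the performance of the Lempel-Ziv algorithm on maliciously-constructed data. *Compression and Complexity of Sequences*, 1997.

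[9] J. Ziv and A. Lempel. Compression of individual sequences via variable-rate coding. *IEEE Transactions on Information Theory* 24, 1978.
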